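# The sharp Hurst threshold for the 2D Navier–Stokes equations with Dirichlet boundary noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Navier–Stokes equations in a periodic channel, one wall of which moves with a fractional Gaussian velocity of Hurst parameter $H$. Global well-posedness was known for $H>3/4$. We prove it for every $H>1/2$, together with interior smoothness, and we show that for $H\le 1/2$ there is almost surely no weak solution. For translation-invariant noise we gain a further half derivative in space. This gives global solutions for noise that is white along the wall when $H>3/4$.

## 1. Introduction

Let $\mathbb T=\mathbb R/2\pi\mathbb Z$ and $\mathcal O=\mathbb T\times(0,a)$, with points $\mathbf x=(x,y)$. Let $d=\min(y,a-y)$ be the distance to the boundary, and fix any $T<\infty$. We consider
$$
\begin{gathered}
\partial_tu+u\cdot\nabla u+\nabla P=\Delta u,\qquad \operatorname{div}u=0,\\
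u|_{y=0}=(\partial_t\eta,0),\qquad u|_{y=a}=0,\qquad u(0)=u_0 .
\end{gathered}\tag{1}
$$
The main example is $\eta=gW^H$. Here $W^H$ is a cylindrical fractional Brownian motion on a separable Hilbert space $U$, with $H\in(0,1)$, and $g\in\mathcal L_2(U,H^r(\mathbb T))$ is Hilbert–Schmidt.

### 1.1. Known results

To my knowledge, the best result on (1) is due to Agresti, Blessing and Luongo [ABL]. They prove global existence, uniqueness and interior smoothness of a solution in $C([0,T];L^2)$ when
$$H>\tfrac34,\qquad -\tfrac12<r\le0,\qquad 2H+r>\tfrac32 .$$

Noise that is rougher in time has been treated for related problems: heat equations [DZ, AB, BGPR], Neumann-type boundary conditions [AL], and noise acting on a coupled temperature field [DL]. Deterministic theories of rough Dirichlet data, such as [CJ, BLS], construct solutions in unweighted Lebesgue or Besov spaces.

### 1.2. New results

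A field $f\in L^1(\mathcal O)$ is *solenoidal* if $\int f\cdot\nabla\chi=0$ for all $\chi\in C^\infty(\overline{\mathcal O})$. The solenoidal fields in $L^q$ form $L^q_\sigma$. A *test field* is a divergence-free $\varphi\in C^\infty(\overline{\mathcal O};\mathbb R^2)$ vanishing on $\partial\mathcal O$. We write $G:\nabla\varphi=\sum G_{ij}\partial_i\varphi_j$ and
$$
\tau\varphi=\partial_y\varphi_1(\cdot,0),\qquad N_\varphi(f,\tilde f)(y)=\int_{\mathbb T}f\otimes\tilde f:\nabla\varphi\,\mathrm dx .
$$

**Definition.** A *weak solution* of (1) is a field $u\in L^1(0,T;L^1_\sigma)$ with $d^{1/2}u\in L^2((0,T)\times\mathcal O)$ and the following property. For every test field $\varphi$ we have $N_\varphi(u,u)\in L^1((0,T)\times(0,a))$ and, for a.e. $t$,
$$
\langle u(t)-u_0,\varphi\rangle=\int_0^t\langle u,\Delta\varphi\rangle\,\mathrm ds+\int_0^t\!\!\int_0^aN_\varphi(u,u)\,\mathrm dy\,\mathrm ds+\langle\eta(t),\tau\varphi\rangle .\tag{2}
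$$

For square-integrable $u$ this is the formulation of [ABL], with the two walls interchanged.

Let $f_k(y)$ be the Fourier coefficients of $f$ in $x$. Put $\langle k\rangle=(1+k^2)^{1/2}$ and $\omega_k=\min(1,\langle k\rangle d)$. For $0\le\theta<\frac12$ and $\varepsilon\ge0$, let $X^{\theta,\varepsilon}$ be the space of solenoidal fields with
$$
\|f\|_{X^{\theta,\varepsilon}}^2=\sum_{k\in\mathbb Z}\langle k\rangle^{2\varepsilon}\|\omega_k^\theta f_k\|_{L^2(0,a)}^2<\infty .
$$
This norm controls $\|d^\theta f\|_{L^2}$, hence also $\|f\|_{L^1}$, and $X^{0,0}=L^2_\sigma$. We write $C^h_0$ for $h$-Hölder paths vanishing at $t=0$, and extend such paths by zero to $t<0$.

Suppose $\frac12<h<1$, $r\in\mathbb R$ and $2h+r>\frac32$. Call $(\theta,\varepsilon)$ *admissible* if
$$
0\le\theta<\tfrac12,\qquad \theta>\tfrac32-2h,\qquad 0<\varepsilon<\min\{\tfrac14,\ \tfrac12-\theta,\ 2h+r-\tfrac32\}.
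$$
Admissible pairs always exist.

**Theorem 1 (global well-posedness).** *Let $\frac12<h<1$, $2h+r>\frac32$, $u_0\in L^2_\sigma$ and $\eta\in C_0^h([0,T];H^r(\mathbb T))$. Then (1) has a weak solution $u$ such that, for every admissible pair:*

1. *$u\in C([0,T];X^{\theta,0})\cap L^{2/\varepsilon}(0,T;X^{\theta,\varepsilon})$, and $(u_0,\eta)\mapsto u$ is Lipschitz on bounded sets for these norms;*
2. *$u$ is the only weak solution in $L^{2/\varepsilon}(0,T;X^{\theta,\varepsilon})$;*
3. *$u\in C((0,T];C^\infty(\mathcal O))$.*

*In particular, this holds almost surely for $\eta=gW^H$ whenever*
$$H>\tfrac12,\qquad g\in\mathcal L_2(U,H^r),\qquad 2H+r>\tfrac32 .$$

Thus $g\in\mathcal L_2(U,H^{1/2})$ is allowed for every $H>\frac12$. The case $r\le0$ recovers the solution of [ABL].

**Theorem 2 (sharpness).** *Let $\eta=gW^H$ with $0\ne g\in\mathcal L_2(U,H^r)$ for some $r\in\mathbb R$. Almost surely, for every $T>0$ and every $u_0\in L^2_\sigma$:*

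1. *if $H\le\frac12$, then (1) has no weak solution;*
2. *if $H\le\frac34$, then (1) has no weak solution in $L^2((0,T)\times\mathcal O)$.*

So for nonzero $g\in\mathcal L_2(U,H^{1/2})$, weak solutions exist **if and only if $H>\frac12$**. Part 2 shows that no theory of square-integrable solutions can pass the threshold $\frac34$.

For translation-invariant noise, it suffices that $g$ be bounded into $H^r$ rather than Hilbert–Schmidt. Let $J_n(t,x)\ge0$ be smooth kernels of unit mass that are even in $x$, with supports in $\{t>0\}$ shrinking to the origin.

**Theorem 3 (homogeneous noise).** *Let $U=L^2(\mathbb T)$, and let $g$ be a Fourier multiplier with real even symbol satisfying $|g_k|\le C\langle k\rangle^{-r}$. Assume*
$$H>\tfrac12,\qquad r\ge0,\qquad 2H+r>\tfrac32 .$$
*Let $\eta=gW^H$, let $u_0$ be an $L^2_\sigma$-valued random variable, and let $u^n$ be the solution from Theorem 1 with datum $\eta^n=J_n*\eta$.*

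*Then $u^n$ converges in probability in $C([0,T];L^1\cap L^2(d\,\mathrm d\mathbf x))$. The limit $u$ does not depend on $(J_n)$, and $u\in C((0,T];C^\infty(\mathcal O))$ almost surely. For each $t$ and $\varphi$ it satisfies (2) almost surely, with the nonlinear term understood as the limit in probability*
$$\lim_{\delta\to0}\int_0^t\!\int_{\{d>\delta\}}u\otimes u:\nabla\varphi .$$

Taking $g=\mathrm{Id}$ gives noise that is white along the wall, for every $H>\frac34$. This noise is not covered by [ABL] for any $H$.

**Scope.** The Navier–Stokes scaling acts by $\eta\mapsto\ell^{-1}\eta(\ell^2t,\ell x)$. In both Theorems 1 and 3, the condition $2H+r>\frac32$ is exactly subcriticality for this scaling. I do not claim ill-posedness below that line. Theorem 3 gives a canonical limit, not a uniqueness class. Theorem 2 does not exclude solutions that are non-integrable, or renormalised in the spirit of [GH].

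### 1.3. Method

For $H\le\frac34$, the product $u\otimes u$ is not integrable near the wall. However, every term of $u\otimes u:\nabla\varphi$ contains either $\partial_x\varphi$ or $u_2$, and both vanish at the wall. The frequency-dependent weights $\omega_k$ exploit this without any loss in scaling (Lemma 7). We then solve a strongly damped nonlinear problem by contraction and remove the damping with a finite-energy correction.

Weighted spaces for boundary noise go back to [AB]. The splitting is in the tradition of [Ca, GP, DD, ABL], auxiliary damping appears in [CF], and the interior argument follows Serrin [Se].

The proof of Theorem 3 controls fluctuations by the Gaussian Poincaré inequality and expectations by symmetry. This principle is used in [LOTT, CM] for the terms of a perturbative expansion. Here it is applied directly to the solution of a truncated equation.

## 2. Preliminaries

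### 2.1. The Stokes semigroup

Let $\mathbb P$ be the Leray projection, $A=-\mathbb P\Delta$ the no-slip Stokes operator, and $S(t)=e^{-tA}$. We use the following standard facts for $1<q<\infty$; see [Gi] and [ABL, §2.1].

- $\mathbb P$ is bounded on $L^q$ and, by regularity for the Neumann problem, on $W^{1,q}$.
- The realisation $A_q$ on $L^q_\sigma$ is invertible, $A_q^*=A_{q'}$, and $S$ is a bounded analytic semigroup.
- $D(A_q^{\beta/2})\subset H^{\beta,q}$ for $0\le\beta\le2$, and $D(A_q^{\beta/2})=H^{\beta,q}\cap L^q_\sigma$ for $0\le\beta<1/q$.

Put $V^\beta=D(A_2^{\beta/2})$, with dual $V^{-\beta}$. The eigenfunctions of $A_2$ are test fields. The operator $A_2$ preserves each Fourier mode in $x$, and $A_2\ge c\langle k\rangle^2$ on mode $k$. Hence $V^\varepsilon\subset X^{\theta,\varepsilon}$, and on mode $k$
$$
\|A^\beta S(t)\|_{L^2\to L^2}\lesssim t^{-\beta}e^{-c\langle k\rangle^2t}\qquad(\beta\ge0).\tag{3}
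$$
The one-dimensional Gagliardo–Nirenberg inequality, applied to $y\mapsto\|f(\cdot,y)\|_{L^q}$, gives
$$
\|f\|_{L^m_yL^q_x}\lesssim\|f\|_{L^q}^{1-\vartheta}\|f\|_{W^{1,q}}^{\vartheta},\qquad\vartheta=\tfrac1q-\tfrac1m,\quad q\le m\le\infty .\tag{4}
$$
Every solenoidal field satisfies
$$
\partial_yf_{2,k}=-ikf_{1,k},\qquad f_{2,k}(0)=f_{2,k}(a)=0 .\tag{5}
$$

### 2.2. Interior estimates

For $\lambda\ge0$, call $(f,G)$ a *$\lambda$-Stokes pair* if, in distributions,
$$\operatorname{div}f=0,\qquad\operatorname{curl}(\partial_tf+\lambda f-\Delta f+\operatorname{div}G)=0 .$$
Let $K(t)$ be the Oseen kernel of $-e^{t\Delta}\mathbb P\operatorname{div}$ on $\mathbb R^2$. The classical bound $|\nabla^jK|\lesssim(\sqrt t+|\mathbf x|)^{-3-j}$ gives
$$\|\nabla^jK(t)\|_{L^m}\lesssim t^{-(3+j)/2+1/m}.\tag{6}$$
In particular, for bounded $t$, convolution with $K(t)$ gains half a derivative on $L^\infty$ and on the Hölder–Zygmund spaces, with norm $O(t^{-3/4})$.

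**Lemma 4.** *Let $D'\Subset D$ be discs, let $t_0<t_0'<t_1$, and let $\chi\in C_c^\infty(D)$ equal $1$ near $\overline{D'}$. If $(f,G)$ is a $\lambda$-Stokes pair in $Q=(t_0,t_1)\times D$, then*
$$
f(t)=\int_{t_0}^te^{-\lambda(t-s)}K(t-s)*(\chi G(s))\,\mathrm ds+f^\circ(t),
$$
*where, for every $j$ and uniformly in $\lambda$,*
$$\|f^\circ\|_{L^\infty(t_0',t_1;C^j(D'))}\lesssim\|f\|_{L^\infty(t_0,t_1;H^{-3}(D))}+\|G\|_{L^1(Q)} .$$

*Proof.* Since $L^1\subset H^{-2}$, the integral is bounded in $L^\infty_tH^{-3}$ by $C\|G\|_{L^1}$. So $f^\circ$ obeys the stated bound in $L^\infty_tH^{-3}(D)$.

Fix $t$. Where $\chi=1$, the function $s\mapsto e^{\lambda(s-t)}\operatorname{curl}f^\circ(s)$, $s\le t$, solves the heat equation. Interior estimates therefore bound all spatial derivatives of $\operatorname{curl}f^\circ(t)$ near $\overline{D'}$, uniformly in $\lambda$. Conclude by elliptic regularity for $\Delta f^\circ=\nabla^\perp\operatorname{curl}f^\circ$. ∎

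Let $E_\alpha$ be the space of fields $f$ with $d^\alpha f\in C([0,T]\times\overline{\mathcal O})$. Define $E^\nu_\alpha$ likewise with $C^\nu$ in place of $C$. A *bump of radius $\rho$* is a smooth field $\phi$, compactly supported in a disc of centre $\mathbf x$ and radius $\rho=d(\mathbf x)/(2+a)$, with $|\phi|+\rho|\nabla\phi|\le\rho^{-2}$. Note that $d\ge\rho$ on this disc.

**Lemma 5.** *Let $0<\gamma<\alpha<1$, $0<\delta<1$ and $\nu=\min(\delta/7,\alpha-\gamma)$. Let $(f,G)$ be a $\lambda$-Stokes pair in $(-\infty,T)\times\mathcal O$ that vanishes for $t<0$. Suppose that $|G|\le d^{-1-\gamma}$ and that*
$$\|\langle f,\phi\rangle\|_{C^\delta((-\infty,T])}\le\rho^{-\gamma}$$
*for every bump $\phi$ of radius $\rho$. Then $\|f\|_{E_\alpha^\nu}\le C$, with $C$ independent of $\lambda$.*

*Proof.* Fix $(t,\mathbf x)$ and set $\tilde f(s,\cdot)=\rho^\gamma f(t+\rho^2s,\mathbf x+\rho\,\cdot)$. Rescale $G$ in the same way, with the factor $\rho^{1+\gamma}$. This gives a $\lambda\rho^2$-Stokes pair on the unit cylinder, with $|\tilde G|\le1$ and $\tilde f$ bounded in $L^\infty_tH^{-3}$.

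By Lemma 4 and weak continuity in time, $\tilde f(0)$ is bounded in $C^{1/2}$ on the disc of radius $\frac12$. Hence $|d^\alpha f|\lesssim d^{\alpha-\gamma}$, and for $|\mathbf x-\mathbf x'|\le\rho/2$,
$$|d^\alpha f(t,\mathbf x)-d^\alpha f(t,\mathbf x')|\lesssim\rho^{\alpha-\gamma}(|\mathbf x-\mathbf x'|/\rho)^{1/2}.$$
If $|\mathbf x-\mathbf x'|>\rho/2$, then $d(\mathbf x)+d(\mathbf x')\lesssim|\mathbf x-\mathbf x'|$ and the pointwise bound suffices. This proves the Hölder bound in space.

Mollifying at scale $\ell\rho$, with $\ell\le\frac12$, gives
$$\rho^\gamma|f(t,\mathbf x)-f(t',\mathbf x)|\lesssim\ell^{1/2}+\ell^{-3}|t-t'|^\delta .$$
Optimising in $\ell$ proves the bound in time. ∎

## 3. The linear problem

In Sections 3–6, fix an admissible pair and write $X=X^{\theta,\varepsilon}$. Since $r>-\frac12$, the adjoint $\tau^*$ maps $H^r(\mathbb T)$ into $V^{-2}$. Define
$$
\Phi(t)=S(t)\tau^*,\qquad \mathcal W\eta(t)=\int_0^\infty\Phi'(s)\big(\eta(t-s)-\eta(t)\big)\,\mathrm ds .
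$$

**Proposition 6.** *Let $1-\varepsilon<\alpha<1$. For some $\nu>0$, the map $\mathcal W$ is bounded from $C_0^h([0,T];H^r)$ to $C([0,T];X)\cap E_\alpha^\nu$. The field $w=\mathcal W\eta$ satisfies (2) with $u_0=0$ and without the nonlinear term.*

*Proof.* **Step 1: the kernel.** Let $\Phi_k(t)=\Phi(t)e^{ikx}$. We claim that for $j=0,1$ and every $\theta\in[0,\frac12)$,
$$
\|\omega_k^\theta\,\partial_t^j\Phi_k(t)\|_{L^2}\lesssim\langle k\rangle^\theta\,t^{-j-3/4+\theta/2}e^{-c\langle k\rangle^2t}.\tag{7}
$$
By integration by parts, $R_k(\zeta)=(\zeta+A)^{-1}\tau^*e^{ikx}$ is the solution of the Stokes resolvent problem with boundary values $(e^{ikx},0)$ at $y=0$ and $0$ at $y=a$.

Put $\mu=\sqrt{\zeta+k^2}$ and $b=a/2$. Then $R_0=(\sinh(\mu(a-y))/\sinh(\mu a),0)$. For $k\ne0$ we have $R_k=(\psi',-ik\psi)e^{ikx}$, where $\psi=\frac12(\psi_{\cosh}+\psi_{\sinh})$ and
$$
\psi_f(y)=\left(\mu\frac{f'(\mu b)}{f(\mu b)}-k\frac{f'(kb)}{f(kb)}\right)^{-1}\left(\frac{f(k(b-y))}{f(kb)}-\frac{f(\mu(b-y))}{f(\mu b)}\right).
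$$
Indeed, $(\partial_y^2-k^2)(\partial_y^2-\mu^2)\psi=0$, $\psi(0)=\psi(a)=\psi'(a)=0$ and $\psi'(0)=1$.

Let $|\arg\zeta|\le3\pi/4$ and $|\zeta|\ge C_*\langle k\rangle^2$, with $C_*$ large depending only on $a$. Then $\operatorname{Re}\mu\simeq|\mu|\simeq|\zeta|^{1/2}$, and the first bracket has modulus at least $|\mu|/2$. Therefore
$$|R_k|\lesssim e^{-c|\mu|d}+|k||\mu|^{-1}e^{-|k|d},$$
and so
$$
\|\omega_k^\theta R_k\|_{L^2}\lesssim\langle k\rangle^\theta|\mu|^{-1/2-\theta}+|k|^{1/2}|\mu|^{-1}\lesssim\langle k\rangle^\theta|\zeta|^{-1/4-\theta/2}.
$$
For $t\le\langle k\rangle^{-2}$, insert this in
$$\partial_t^j\Phi_k(t)=\frac1{2\pi i}\int\zeta^je^{\zeta t}R_k(\zeta)\,\mathrm d\zeta,$$
integrating over the boundary of $\{|\arg\zeta|<3\pi/4,\ |\zeta|>C_*/t\}$. This gives (7) for such $t$. For larger $t$, use the case $\theta=0$ at time $\langle k\rangle^{-2}$, the decay (3), and $\omega_k\le1$.

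**Step 2: the bound in $X$.** By (7),
$$\|\Phi'(s)\|_{H^r\to X}\lesssim s^{-1-h_0}e^{-cs},\qquad h_0=\max\Big\{\frac34-\frac\theta2,\ \frac34+\frac{\varepsilon-r}2\Big\}.$$
Admissibility gives $h_0<h$. Take $0<\delta<h-h_0$. When $t$ is replaced by $t'$, the increment $\eta(t-s)-\eta(t)$ changes by at most $2\|\eta\|_{C^h}s^{h-\delta}|t-t'|^\delta$. Hence
$$\|w\|_{C^\delta((-\infty,T];X)}\lesssim\|\eta\|_{C^h}.$$
For smooth $\eta$, integration by parts gives Duhamel's formula $w(t)=\int_0^t\Phi(t-s)\partial_s\eta\,\mathrm ds$, which implies the linear version of (2). The general case follows by approximation in $C^{h'}$ with $h_0<h'<h$.

**Step 3: the pointwise bound.** Let $D$ be the disc of a bump of radius $\rho$. Split $f\in X$ at frequency $1/\rho$. Use Plancherel's theorem for the high modes, and the triangle and Cauchy–Schwarz inequalities for the low ones. Since $\theta+\varepsilon<\frac12$,
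$$
\|f\|_{L^2(D)}\lesssim\rho^\varepsilon\|f\|_X+\rho^{1/2}\sum_{\langle k\rangle<1/\rho}(\langle k\rangle\rho)^{-\theta}\|\omega_k^\theta f_k\|_{L^2}\lesssim\rho^\varepsilon\|f\|_X .
$$
Thus $|\langle f,\phi\rangle|\lesssim\rho^{\varepsilon-1}\|f\|_X$ for bumps $\phi$. Apply Lemma 5 to $(w,0)$ with $\gamma=1-\varepsilon$. ∎

## 4. The nonlinearity

Define $\langle B(f,\tilde f),\varphi\rangle=\int_0^aN_\varphi(f,\tilde f)\,\mathrm dy$.

**Lemma 7.** *For $f,\tilde f\in X$ and every test field $\varphi$,*
$$\|N_\varphi(f,\tilde f)\|_{L^1(0,a)}\lesssim\|f\|_X\|\tilde f\|_X\|\varphi\|_{V^2}.$$
*Thus $B:X\times X\to V^{-2}$ is bounded. Moreover,*
$$
\|S(t)B(f,\tilde f)\|_{V^\varepsilon}\lesssim t^{-1+\varepsilon/2}\|f\|_X\|\tilde f\|_X .\tag{8}
$$

*Proof.* Put $a_k=\|\omega_k^\theta f_k\|_{L^2}$, $\tilde a_l=\|\omega_l^\theta\tilde f_l\|_{L^2}$ and $\Gamma_n=\|(\nabla\varphi)_n\|_{L^\infty(0,a)}$. Since $\varphi$ vanishes at both walls,
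$$|n\varphi_n|\le\omega_n\Gamma_n .$$
For $\theta<\frac12$ we have Hardy's inequality
$$\Big\|y^{\theta-1}\int_0^yF\Big\|_{L^2(0,\ell)}\le(\tfrac12-\theta)^{-1}\|y^\theta F\|_{L^2(0,\ell)}.$$
Apply it to (5) within distance $\min(a/2,1/\langle k\rangle)$ of each wall. Elsewhere $\omega_k=1$. This gives
$$\|\omega_k^{\theta-1}f_{2,k}\|_{L^2}\lesssim a_k .$$

Suppose $k+l+n=0$. Then $\omega_n\le\omega_k+\omega_l$. Since $1-\theta\ge\theta$,
$$
\frac{\omega_k+\omega_l}{(\omega_k\omega_l)^\theta}\le\Big(\frac{\omega_k}{\omega_l}\Big)^\theta+\Big(\frac{\omega_l}{\omega_k}\Big)^\theta\lesssim \Lambda_{kl}:=\frac{\langle k\rangle^\theta}{\langle l\rangle^\theta}+\frac{\langle l\rangle^\theta}{\langle k\rangle^\theta}.
$$
Now expand
$$f\otimes\tilde f:\nabla\varphi=f_1\,\tilde f\cdot\partial_x\varphi+f_2\,\tilde f\cdot\partial_y\varphi$$
in Fourier series. The first term gains the factor $\omega_n$ and the second gains $\omega_k$. By the Cauchy–Schwarz inequality in $y$,
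$$
\|N_\varphi(f,\tilde f)\|_{L^1}\lesssim\sum_n\Gamma_nc_n,\qquad c_n=\sum_{k+l=-n}\Lambda_{kl}a_k\tilde a_l .
$$

Multiplication maps $H^{s_1}(\mathbb T)\times H^{s_2}(\mathbb T)$ into $H^{s_1+s_2-1/2}(\mathbb T)$ when $s_1,s_2<\frac12$ and $s_1+s_2>0$. Use this with $s_1=\varepsilon\mp\theta$ and $s_2=\varepsilon\pm\theta$, for the distributions with Fourier coefficients $\langle k\rangle^{\pm\theta}a_k$ and $\langle l\rangle^{\mp\theta}\tilde a_l$. It gives $\|\langle n\rangle^{2\varepsilon-1/2}c_n\|_{\ell^2}\lesssim\|f\|_X\|\tilde f\|_X$. Hence
$$
\|N_\varphi(f,\tilde f)\|_{L^1}\lesssim\|f\|_X\|\tilde f\|_X\,\|\langle n\rangle^{1/2-2\varepsilon}\Gamma_n\|_{\ell^2}.
$$
By (4), $\Gamma_n^2\lesssim\|\varphi_ne^{inx}\|_{V^1}\|\varphi_ne^{inx}\|_{V^2}$. So the last factor is at most $C\|\varphi\|_{V^2}$, which proves the first claim.

For $\varphi=A^{\varepsilon/2}S(t)\phi$ with $\phi\in L^2_\sigma$, (3) gives $\Gamma_n\lesssim t^{-3/4-\varepsilon/2}e^{-c\langle n\rangle^2t}\|\phi_n\|_{L^2}$. Since $\varepsilon<\frac14$, the last factor is then at most $Ct^{-1+\varepsilon/2}\|\phi\|_{L^2}$. Duality proves (8). ∎

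## 5. Finite-energy perturbations

For $\frac12<\alpha<1$, put
$$Z=E_\alpha+C([0,T];L^{2/\alpha}),\qquad\mathcal E=C([0,T];L^2_\sigma)\cap L^2(0,T;V^1).$$
Hardy's inequality for the first summand of $Z$, and the Gagliardo–Nirenberg inequality for the second, give
$$
\big\||z(t)|\,|v|\big\|_{L^2}\lesssim\|z\|_Z\|v\|_{L^2}^{1-\alpha}\|\nabla v\|_{L^2}^\alpha\qquad(z\in Z,\ v\in V^1).\tag{9}
$$
So $B(z(t),v)$, $B(v,z(t))$ and $z(t)$ itself define elements of $V^{-1}$.

**Proposition 8.** *For $u_0\in L^2_\sigma$ and $z,f\in Z$, there is a unique $v=\mathcal V(u_0,z,f)\in\mathcal E$ with*
$$
\partial_tv+Av=B(v,v)+B(z,v)+B(v,z)+f,\qquad v(0)=u_0 .\tag{10}
$$
*The map $\mathcal V$ is Lipschitz on bounded sets. If $u=z+v$ and $(u,u\otimes u)$ is a $0$-Stokes pair in $(0,T)\times\mathcal O$, then $u\in C((0,T];C^\infty(\mathcal O))$.*

*Proof.* **Well-posedness.** Unmarked norms are $L^2$ norms. We have $\langle B(v,v),v\rangle=0$, so (9) and Young's inequality give
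$$
\tfrac{\mathrm d}{\mathrm dt}\|v\|^2+\|\nabla v\|^2\le C\|z\|_Z^{2/(1-\alpha)}\|v\|^2+C\|f\|_Z^2 .
$$
This bounds the Galerkin approximations in $L^\infty_tL^2\cap L^2_tV^1$. By (9) and Ladyzhenskaya's inequality, their time derivatives are bounded in $L^2_tV^{-1}$. The Aubin–Lions lemma yields a solution, which lies in $\mathcal E$ because $\partial_tv\in L^2_tV^{-1}$.

For two solutions $v,\tilde v$, denote differences by a bar. The same inequalities give
$$
\tfrac{\mathrm d}{\mathrm dt}\|\bar v\|^2+\|\nabla\bar v\|^2\le C\big(\|\nabla v\|^2+\|z\|_Z^{2/(1-\alpha)}\big)\|\bar v\|^2+C\|\bar z\|_Z^2\|\nabla\tilde v\|^2+C\|\bar f\|_Z^2 .
$$
Gronwall's lemma gives uniqueness and the Lipschitz bound.

**Improved integrability.** Let $n(t)=\|v(t)\|_{V^{1/2}}$, so that $n\in L^4(0,T)$. We have $\|B(v,v)\|_{V^{-1}}\lesssim n^2$. By (9), the other terms on the right of (10) lie in $L^{2/\alpha}_tV^{-1}$. Define $\sigma\in(4,\infty)$ by $\frac1\sigma=\frac\alpha2-\frac14$.

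Take $t_0$ with $v(t_0)\in V^1$, which holds for a.e. $t_0$. On $I=[t_0,t_1]$, Duhamel's formula and the Hardy–Littlewood–Sobolev (HLS) inequality give
$$
n\le n_0+\mathcal Kn,\qquad n_0\in L^\sigma(I),\qquad\mathcal K\phi(t)=C\int_{t_0}^t(t-s)^{-3/4}n(s)\phi(s)\,\mathrm ds .
$$
By the Hölder and HLS inequalities, the positive operator $\mathcal K$ has norm at most $C\|n\|_{L^4(I)}$ on both $L^4(I)$ and $L^\sigma(I)$. This is at most $\frac12$ when $|I|$ is small, uniformly in $t_0$. Iterating gives $n\le\sum_j\mathcal K^jn_0\in L^\sigma(I)$.

The right side of (10) therefore lies in $L^b_{\rm loc}((0,T];V^{-1})$ for some $b>2$. By Duhamel's formula, $v\in C((0,T];V^\beta)$ for $0<\beta<1-2/b$. Hence $u\in C((0,T];L^q_{\rm loc}(\mathcal O))$ for some $q>2$.

**Interior smoothness.** All spaces below are local in $(0,T]\times\mathcal O$. Apply Lemma 4 with $G=u\otimes u$. By (6), $u\in L^\infty_tL^q_x$ implies $u\in L^\infty_tL^{\tilde q}_x$ whenever $0\le\frac2q-\frac1{\tilde q}<\frac12$. Starting from $q>2$, finitely many steps show that $u$ is locally bounded.

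Each further application gains half a Hölder derivative in space. So all spatial derivatives of $u$ are locally bounded. Interpolating with continuity in $L^q_{\rm loc}$ finishes the proof. ∎

## 6. Proof of Theorem 1

**Existence.** Let $w=\mathcal W\eta$, and suppose $\|w\|_{C([0,T];X)}\le R$. Consider
$$
z(t)=w(t)+\int_0^te^{-\lambda(t-s)}S(t-s)B(z(s),z(s))\,\mathrm ds .
$$
By (8), the integral defines a bilinear map from $C([0,T];X)^2$ to $C([0,T];V^\varepsilon)$ of norm at most $C\lambda^{-\varepsilon/2}$. For $\lambda=\lambda(R)$ large, the contraction principle gives a solution with $z-w$ in the unit ball of $C([0,T];V^\varepsilon)$. It is Lipschitz in $w$, and in $V^{-2}$ it satisfies
$$(\partial_t+A)(z-w)=B(z,z)-\lambda(z-w).$$

Fix $\alpha\in(1-\varepsilon,1)$. Then $V^\varepsilon\subset L^{2/\alpha}$, so $z$ and $z-w$ belong to $Z$ by Proposition 6. Set
$$v=\mathcal V(u_0,z,\lambda(z-w)),\qquad u=z+v .$$
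By interpolation, $\mathcal E\subset L^{2/\varepsilon}(0,T;V^\varepsilon)$. Together with the Lipschitz bounds above, this proves assertion 1. Lemma 7 shows that $N_\varphi(u,u)$ is integrable. Adding the equations for $w$, $z-w$ and $v$ gives (2). Assertion 3 follows from Proposition 8.

**Uniqueness.** We first show that a solenoidal $f\in L^1$ annihilating all Stokes eigenfunctions is zero. By density it annihilates $V^2\subset L^\infty$. Testing with fields $(\phi(y),0)$ and using (5) shows that its zero mode vanishes. For $k\ne0$, the identity $\operatorname{curl}f=0$ and (5) give $f_{2,k}''=k^2f_{2,k}$ with zero boundary values. So that mode vanishes too.

Let $u,\tilde u\in L^p(0,T;X)$ be weak solutions with the same data, where $p=2/\varepsilon$, and put $\bar u=u-\tilde u$. Test (2) with eigenfunctions and use the previous paragraph. For a.e. $t$,
$$\bar u(t)=\int_0^tS(t-s)\big(B(\bar u,u)+B(\tilde u,\bar u)\big)\,\mathrm ds .$$
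By HLS, convolution with $t^{-1+1/p}$ maps $L^{p/2}$ to $L^p$. So if $\bar u=0$ before $t_0$ and $I=[t_0,t_1]$, then (8) gives
$$\|\bar u\|_{L^p(I;X)}\le C\big(\|u\|_{L^p(I;X)}+\|\tilde u\|_{L^p(I;X)}\big)\|\bar u\|_{L^p(I;X)} .$$
Partitioning $[0,T]$ into finitely many short intervals gives $\bar u=0$.

**Independence of the pair.** The field $w$ does not depend on $(\theta,\varepsilon)$, and $u-w\in L^{2/\varepsilon}_tV^\varepsilon\cap C_tL^2_\sigma$. By interpolation, $u$ lies in the uniqueness class of every admissible $(\theta',\varepsilon')$ with $\varepsilon'\le\varepsilon$. Hence all admissible pairs give the same solution.

**Fractional noise.** Kolmogorov's criterion gives $gW^H\in C_0^h([0,T];H^r)$ almost surely for every $h<H$. Take $h$ close to $H$. ∎

**Remark.** The restriction $u|_{[0,t]}$ is a continuous function of $(u_0,\eta|_{[0,t]})$, so the stochastic solution is adapted. Under the assumptions of [ABL], $\theta=0$ is admissible, so $u\in C([0,T];L^2_\sigma)$. With $q=1/(1-\varepsilon)$ we have $u-w\in L^{2q'}_tL^{2q}_x$, while $w\in C_tL^{2q}_x$ by [ABL, Proposition 3.1]. Thus $u$ lies in their uniqueness class and coincides with their solution.

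## 7. Proof of Theorem 2

Choose $f\in C^\infty(\mathbb T)$ such that $\beta(t)=\langle\eta(t),f\rangle$ is a standard scalar fractional Brownian motion. This is possible because $g\ne0$. By self-similarity and the ergodic theorem for the stationary increments of $\beta$,
$$
\delta^{-2H}\int_0^{T'}|\beta(t+\delta^2)-\beta(t)|\,\mathrm dt\longrightarrow T'\,\mathbf E|\beta(1)|>0\tag{11}
$$
in probability as $\delta\to0$. Along some deterministic sequence $\delta\to0$, (11) holds almost surely for all rational $T'>0$. Fix such a sample, and suppose that $u$ is a weak solution on $(0,T)$.

Take $\chi\in C_c^\infty([0,1))$ with $\chi(y)=y^2/2$ for $y\le\frac12$. For $\delta\le\delta_0=\min(1,a/2)$, define the test field
$$\varphi^\delta=\big(\delta f(x)\chi'(y/\delta),\ -\delta^2f'(x)\chi(y/\delta)\big).$$
It is supported in $\{y<\delta\}$, equals $\varphi^{\delta_0}$ on $\{y\le\delta/2\}$, and satisfies
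$$\tau\varphi^\delta=f,\qquad|\varphi^\delta|\lesssim\delta,\qquad|\nabla\varphi^\delta|\lesssim1,\qquad|\Delta\varphi^\delta|\lesssim\delta^{-1}.$$
Fix a rational $T'<T$. Subtract (2) at times $t+\delta^2$ and $t$, and integrate the absolute value over $t\in(0,T')$. For small $\delta$,
$$
\int_0^{T'}|\beta(t+\delta^2)-\beta(t)|\,\mathrm dt\lesssim\delta\int_0^T\!\!\int_{y<\delta}|u|+\delta^2\|N_{\varphi^{\delta_0}}(u,u)\|_{L^1}+\delta^2\int_0^T\!\!\int_{\delta/2<y<\delta}|u|^2 .
$$
The last term is at most $2\delta\int_0^T\int_{y<\delta}y|u|^2$. So the right side is $o(\delta)$, which contradicts (11) if $H\le\frac12$.

If $u\in L^2((0,T)\times\mathcal O)$, the first term is $o(\delta^{3/2})$ by the Cauchy–Schwarz inequality, and the other two are $O(\delta^2)$. This contradicts (11) if $H\le\frac34$. ∎

## 8. Proof of Theorem 3

### 8.1. Parameters and linear estimates

Decreasing $r$ if necessary, assume $0\le r<\frac12$ while keeping $2H+r>\frac32$. Define $q\in[2,\infty)$ by $\frac1q=\frac12-r$, so that $H^r(\mathbb T)\subset L^q(\mathbb T)$. Choose, in this order:

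- $h\in(\frac12,H)$ with $2h+r>\frac32$, and $p=1/(1-h)$;
- an admissible pair $(\theta,\varepsilon)$ and $\alpha\in(1-\varepsilon,1)$, so that $\frac2p+\frac1q=\frac52-2h-r<\alpha$;
- $m\in[q,\infty)$ with $\alpha+\frac1m<1$;
- $r_1\in(r-\frac1m,r)$ such that $(\theta,\varepsilon)$ is also admissible for $(h,r_1)$.

Define
$$
\mathcal B=\{\eta\in W^{1,p}(0,T;H^{r_1}):\eta(0)=0\},\qquad Y=L^p(0,T;L^m_yL^q_x),
$$
and put $\mathcal Y=Y\cap E_\alpha$ and $\mathcal Y^\nu=Y\cap E_\alpha^\nu$. By Hölder's inequality,
$$\|G\|_{L^1_yL^q_x}\lesssim\|d^\alpha G\|_{L^m_yL^q_x}.\tag{12}$$
For matrix fields $G$, define $\mathcal S(t)G$ and $\mathcal I_\lambda G$ by
$$
\langle\mathcal S(t)G,\phi\rangle=\int_{\mathcal O}G:\nabla S(t)\mathbb P\phi,\qquad\mathcal I_\lambda G(t)=\int_0^te^{-\lambda(t-s)}\mathcal S(t-s)G(s)\,\mathrm ds .
$$
Thus $\mathcal I_\lambda G$ solves $(\partial_t+A+\lambda)f=-\mathbb P\operatorname{div}G$ in $V^{-2}$, with $f(0)=0$.

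**Lemma 9.** *There are $\nu>0$ and constants $\kappa_\lambda$, tending to $0$ as $\lambda\to\infty$, such that*
$$\|\mathcal W\eta\|_{\mathcal Y^\nu}\le C\|\eta\|_{\mathcal B},\qquad\|\mathcal I_\lambda G\|_{\mathcal Y^\nu}\le\kappa_\lambda\|d^\alpha G\|_{\mathcal Y}.$$

*Proof.* **The operator $\mathcal W$.** Since $\mathcal B\subset C^h_0([0,T];H^{r_1})$, Proposition 6 gives the bound in $E_\alpha^\nu$. By (7) with $\theta=0$, together with (3) and (4),
$$\|\Phi_k(t)\|_{L^m_yL^2_x}\lesssim t^{-1+1/(2m)}e^{-c\langle k\rangle^2t}.$$
Using $H^r\subset L^q$ and Minkowski's inequality, we get
$$\|\Phi(t)\|_{H^{r_1}\to L^m_yL^q_x}\lesssim t^{-1+(1/m-r+r_1)/2}.\tag{13}$$
This kernel is integrable, so Young's inequality gives the bound in $Y$.

**The operator $\mathcal I_\lambda$ in $Y$.** Normalise $\|d^\alpha G\|_{\mathcal Y}=1$. By (4) and analyticity, for $|\beta|\le1$,
$$
\|\nabla S(t)\mathbb P\phi\|_{L^\infty_yL^{q'}_x}\lesssim t^{-1+1/(2q)+\beta/2}\|A^{\beta/2}\mathbb P\phi\|_{L^{q'}} .\tag{14}
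$$
Take $\beta=0$ and dualise. Then use $\mathcal S(t)=S(t/2)\mathcal S(t/2)$ and (4) to obtain
$$\|\mathcal S(t)\|_{L^1_yL^q_x\to L^m_yL^q_x}\lesssim t^{-1+1/(2m)}.\tag{15}$$
With (12), this gives $\|\mathcal I_\lambda G\|_Y\lesssim\lambda^{-1/(2m)}$.

**The Hölder bound.** Choose $\gamma$ with $\max(\frac2p+\frac1q,2\alpha-1)<\gamma<\alpha$, and put $\beta=\gamma-\frac2q\in(-1,\frac1{q'})$. Every bump of radius $\rho$ satisfies
$$\|A^{\beta/2}\mathbb P\phi\|_{L^{q'}}\lesssim\rho^{-\gamma}.$$
For $\beta\ge0$, this follows from §2.1 and $\|\phi\|_{H^{\beta,q'}}\lesssim\rho^{-2/q-\beta}$. For $\beta<0$, it follows by duality from the Sobolev embedding $D(A_q^{-\beta/2})\subset L^{2/\gamma}$.

Let $k(t)=e^{-\lambda t}\nabla S(t)\mathbb P\phi$ for $t>0$, and $k(t)=0$ otherwise. Put $\delta=\frac12(\gamma-\frac1q)-\frac1p\in(0,1)$. By (14) and analyticity, uniformly in $\lambda$ and with norms in $L^\infty_yL^{q'}_x$,
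$$\|k(t)\|+t\|k'(t)\|\lesssim\rho^{-\gamma}t^{-1/p'+\delta}.$$
Splitting the time integral at $t=s$ gives $\|k(\cdot+s)-k\|_{L^{p'}_t}\lesssim\rho^{-\gamma}s^\delta$. By (12) and Hölder's inequality,
$$\|\langle\mathcal I_\lambda G,\phi\rangle\|_{C^\delta}\lesssim\rho^{-\gamma}.$$
Also $|G|\le d^{-2\alpha}\lesssim d^{-1-\gamma}$. So Lemma 5 bounds $\mathcal I_\lambda G$ in some $E_\alpha^{\nu_1}$, uniformly in $\lambda$.

For $\nu<\nu_1$, the embedding $C^{\nu_1}\subset C^\nu$ is compact. By Ehrling's lemma, for every $\ell>0$,
$$\|f\|_{E^\nu_\alpha}\le\ell\|f\|_{E_\alpha^{\nu_1}}+C_\ell\|f\|_Y .$$
Together with the decay in $Y$, this gives $\kappa_\lambda\to0$. ∎

### 8.2. A truncated equation

Fix $M\ge1$ and $\chi\in C_c^\infty(\mathbb R)$ with $\chi=1$ on $[0,1]$. Put
$$F(z)=\chi(d^{2\alpha}|z|^2/M^2)\,z\otimes z .$$
In this subsection and the next, $C$ does not depend on $M$, $\lambda$ or $n$. We have $|F'(z)|\le CMd^{-\alpha}$ and $|F''(z)|\le C$. Hence $z\mapsto d^\alpha F(z)$ is $C^1$ on $\mathcal Y$, and
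$$
\|d^\alpha F'(z)f\|_{\mathcal Y}\le CM\|f\|_{\mathcal Y},\qquad\|d^\alpha(F'(z)-F'(\tilde z))f\|_{\mathcal Y}\le C\|z-\tilde z\|_{E_\alpha}\|f\|_{\mathcal Y}.
$$
Take $\lambda$ so large that $CM\kappa_\lambda\le\frac12$. By Lemma 9 and the contraction principle, for every $\eta\in\mathcal B$ the equation
$$z=\mathcal W\eta+\mathcal I_\lambda F(z)\tag{16}$$
has a unique solution $z=\mathcal Z(\eta)\in\mathcal Y^\nu$.

By the implicit function theorem, $\mathcal Z$ is $C^1$, with $D\mathcal Z=(1-\mathcal I_\lambda F'(z))^{-1}\mathcal W$. In the operator norm from $\mathcal B$ to $\mathcal Y^\nu$, this gives
$$
\|D\mathcal Z(\eta)\|\le C,\qquad\|D\mathcal Z(\eta)-D\mathcal Z(\tilde\eta)\|\le C\kappa_\lambda\|\mathcal Z(\eta)-\mathcal Z(\tilde\eta)\|_{E_\alpha}.\tag{17}
$$

Set $z^n=\mathcal Z(\eta^n)$ and $w^n=\mathcal W\eta^n$. The law of $\eta^n$ is invariant under translations in $x$ and under $\eta\mapsto-\eta(t,-x)$. By uniqueness in (16), the law of $z^n$ is invariant under translations and under $z\mapsto(-z_1,z_2)(t,-x,y)$. Moreover, $\int_{\mathbb T}z_2^n\,\mathrm dx=0$ by (5). Consequently,
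$$
\mathbf Ez^n=0,\qquad\mathbf EF(z^n)\text{ is diagonal and independent of }x.\tag{18}
$$

### 8.3. Gaussian estimates

Let $\mathcal H$ be the Cameron–Martin space of $W^H$ on $[0,T]$. By the Mandelbrot–Van Ness representation, the time derivative of $e\in\mathcal H$ is a fractional integral of order $H-\frac12$ of a function in $L^2(\mathbb R;U)$ of norm $C\|e\|_{\mathcal H}$. So $e\mapsto g\,\partial_te$ is bounded from $\mathcal H$ to $W^{H-1/2,2}(0,T;H^r)$.

This space embeds compactly in $L^p(0,T;H^{r_1})$, because $\frac1p>1-H$ and $r_1<r$; see [Si]. Hence $g:\mathcal H\to\mathcal B$ is compact. Convolution with $J_n$ is uniformly bounded on $\mathcal B$ and converges strongly to the identity. The operators $L_ne=J_n*(ge)$ therefore satisfy
$$\|L_n-g\|_{\mathcal H\to\mathcal B}\to0 .\tag{19}$$
We may write $\eta^n=\sum_i\xi_iL_ne_i$, where $(e_i)$ is an orthonormal basis of $\mathcal H$ and the $\xi_i$ are independent standard Gaussians. The series converges in $\mathcal B$ almost surely and in all moments.

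We use the Gaussian Poincaré inequality in $L^j$ [Pi]: for Lipschitz $\psi$ on $\mathbb R^N$ and $j\ge2$,
$$\mathbf E|\psi(\xi)-\mathbf E\psi(\xi)|^j\le C_j\,\mathbf E|\nabla\psi(\xi)|^j,$$
with $C_j$ independent of $N$. By truncating the series, it extends to $C^1$ functions of $(\eta^n,\eta^{n'})$ with bounded derivative. The gradient is then replaced by $D_{\mathcal H}$, the derivative composed with $(L_n,L_{n'})$.

Let $\Psi$ be such a function with values in $E^\nu_\alpha$ and with pointwise mean zero. Apply the inequality to the values and increments of $d^\alpha\Psi$. For space-time points $P,P'$ it gives
$$\mathbf E|d^\alpha\Psi(P)-d^\alpha\Psi(P')|^j\le C|P-P'|^{\nu j}\,\mathbf E\|D_{\mathcal H}\Psi\|^j_{\mathcal H\to E^\nu_\alpha}.$$
Fix $j>6/\nu$. The embedding $W^{\nu/2,j}\subset L^\infty$ in three variables then yields
$$\|\Psi\|_{L^j(\Omega;E_\alpha)}\le C\,\big\|\,\|D_{\mathcal H}\Psi\|_{\mathcal H\to E_\alpha^\nu}\big\|_{L^j(\Omega)}.\tag{20}$$

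By (18), we can apply (20) to $z^n$ and to $z^n-z^{n'}$. Using (17) and (19), we obtain
$$\|z^n\|_{L^j(\Omega;E_\alpha)}\le C\tag{21}$$
and
$$\|z^n-z^{n'}\|_{L^j(\Omega;E_\alpha)}\le C\|L_n-L_{n'}\|+C\kappa_\lambda\|z^n-z^{n'}\|_{L^j(\Omega;E_\alpha)} .$$
Increase $\lambda=\lambda(M)$ so that the last term can be absorbed. Then $z^n$ converges in $L^j(\Omega;E_\alpha)$ to some $z$. By (19) and (20), $w^n$ also converges in this space, to some $w$.

Since the constant in (21) does not depend on $M$,
$$\sup_n\mathbf P(\|z^n\|_{E_\alpha}\ge M)+\mathbf P(\|z\|_{E_\alpha}\ge M)\le CM^{-j}.\tag{22}$$

### 8.4. Removing the truncation and the damping

Let $v^n=\mathcal V(u_0,z^n,\lambda(z^n-w^n))$. By Proposition 8, $v^n$ converges in probability in $\mathcal E$ to $v=\mathcal V(u_0,z,\lambda(z-w))$. Adding the equations shows that $z^n+v^n$ satisfies (2) with datum $\eta^n$ and with $u\otimes u$ replaced by
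$$F(z^n)+z^n\otimes v^n+v^n\otimes z^n+v^n\otimes v^n .\tag{23}$$
This tensor is integrable by (9) and (12). On the event $\{\|z^n\|_{E_\alpha}\le M\}$ we have $F(z^n)=z^n\otimes z^n$, so there $z^n+v^n$ is a weak solution of (1).

**Identification with $u^n$.** Since $\eta^n$ is smooth, (13) gives $w^n\in L^\infty_tL^m_yL^q_x$. Equations (12), (15), (16) and the singular Gronwall lemma give the same for $z^n$. Thus $F(z^n)\in L^\infty_tL^1_yL^2_x$.

Estimate (14) with $2$ in place of $q$ gives
$$\|\mathcal S(t)\|_{L^1_yL^2_x\to V^\varepsilon}\lesssim t^{-3/4-\varepsilon/2},$$
so $z^n-w^n\in L^\infty_tV^\varepsilon$. Hence $z^n+v^n\in L^{2/\varepsilon}_tX^{\theta,\varepsilon}$. By uniqueness in Theorem 1,
$$u^n=z^n+v^n\quad\text{on }\{\|z^n\|_{E_\alpha}\le M\}.$$

**Convergence.** Both $E_\alpha$ and $\mathcal E$ embed in $C([0,T];L^1\cap L^2(d\,\mathrm d\mathbf x))$. For each $M$, the sequence $z^n+v^n$ converges in probability in this space. By (22), it differs from $u^n$ with probability at most $CM^{-j}$. Letting $M\to\infty$ shows that $u^n$ is Cauchy in probability. Interlacing two sequences of kernels shows that the limit $u$ does not depend on $(J_n)$.

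**Regularity.** On $\Omega_M=\{\|z\|_{E_\alpha}<M\}$ we have $u=z+v$ almost surely, and $\mathbf P(\Omega_M)\to1$ by (22). Passing to the limit along a subsequence shows that $(u,u\otimes u)$ is almost surely a $0$-Stokes pair. Proposition 8 gives $u\in C((0,T];C^\infty(\mathcal O))$.

**The weak formulation.** Fix $M$, $t$ and $\varphi$. The last three terms of (23) converge in probability in $L^2((0,T)\times\mathcal O)$. Also $F(z^n)\to F(z)$ in probability, uniformly on $\{d>\delta\}$. It remains to control
$$R^n_\delta=\int_0^t\!\int_{\{d<\delta\}}F(z^n):\nabla\varphi .$$
Its mean is zero by (18), because $\int_{\mathbb T}\partial_x\varphi_1\,\mathrm dx=\int_{\mathbb T}\partial_y\varphi_2\,\mathrm dx=0$. The bound in $Y$ contained in (17), with Hölder's inequality, gives
$$|D_{\mathcal H}R^n_\delta|\le C_\varphi M\delta^{1-\alpha-1/m}.$$
By the Poincaré inequality, $\sup_n\mathbf E|R_\delta^n|^2\to0$ as $\delta\to0$.

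Let $n\to\infty$ and then $\delta\to0$ in the identity for $z^n+v^n$. This proves the asserted form of (2) on $\Omega_M$, where $F(z)=z\otimes z$. Letting $M\to\infty$ completes the proof. ∎

## References

- **[AB]** E. Alòs, S. Bonaccorsi, *Stochastic partial differential equations with Dirichlet white-noise boundary conditions*, Ann. Inst. H. Poincaré Probab. Statist. 38 (2002).
- **[ABL]** A. Agresti, A. Blessing, E. Luongo, *Global well-posedness of 2D Navier–Stokes with Dirichlet boundary fractional noise*, arXiv:2407.03988.
- **[AL]** A. Agresti, E. Luongo, *Global well-posedness and interior regularity of 2D Navier–Stokes equations with stochastic boundary conditions*, Math. Ann. (2024).
- **[BGPR]** Z. Brzeźniak, B. Goldys, S. Peszat, F. Russo, *Second order PDEs with Dirichlet white noise boundary conditions*, arXiv:1305.5324.
- **[BLS]** X. Bai, S. Li, X. Su, *On well-posedness theory of very weak solutions to Navier–Stokes equations on irregular domains with nonhomogeneous Dirichlet boundary data*, arXiv:2607.23234.
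- **[Ca]** C. P. Calderón, *Existence of weak solutions for the Navier–Stokes equations with initial data in $L^p$*, Trans. Amer. Math. Soc. 318 (1990).
- **[CF]** H. Crauel, F. Flandoli, *Attractors for random dynamical systems*, Probab. Theory Related Fields 100 (1994).
- **[CJ]** T. Chang, B. J. Jin, *Solvability of the initial-boundary value problem of the Navier–Stokes equations with rough data*, arXiv:1503.08638.
- **[CM]** I. Chevyrev, H. Mirsajjadi, *Subcritical non-linear heat equations via spectral gap*, arXiv:2608.28317.
- **[DD]** G. Da Prato, A. Debussche, *Two-dimensional Navier–Stokes equations driven by a space-time white noise*, J. Funct. Anal. 196 (2002).
- **[DL]** G. Del Sarto, M. Lenzi, *Global well-posedness for small data in a 3D temperature-velocity model with Dirichlet boundary noise*, arXiv:2505.11447.
- **[DZ]** G. Da Prato, J. Zabczyk, *Evolution equations with white-noise boundary conditions*, Stochastics Stochastics Rep. 42 (1993).
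- **[GH]** M. Gerencsér, M. Hairer, *Boundary renormalisation of SPDEs*, arXiv:2110.03656.
- **[Gi]** Y. Giga, *Domains of fractional powers of the Stokes operator in $L_r$ spaces*, Arch. Ration. Mech. Anal. 89 (1985).
- **[GP]** I. Gallagher, F. Planchon, *On global infinite energy solutions to the Navier–Stokes equations in two dimensions*, Arch. Ration. Mech. Anal. 161 (2002).
- **[LOTT]** P. Linares, F. Otto, M. Tempelmayr, P. Tsatsoulis, *A diagram-free approach to the stochastic estimates in regularity structures*, arXiv:2112.10739.
- **[Pi]** G. Pisier, *Probabilistic methods in the geometry of Banach spaces*, Lecture Notes in Math. 1206, Springer (1986).
- **[Se]** J. Serrin, *On the interior regularity of weak solutions of the Navier–Stokes equations*, Arch. Ration. Mech. Anal. 9 (1962).
- **[Si]** J. Simon, *Compact sets in the space $L^p(0,T;B)$*, Ann. Mat. Pura Appl. 146 (1987).
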